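# Riddled Basins and a Zero Uncertainty Exponent in Electrically Coupled Rulkov Neurons

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations by Le and Gandhi suggest that two electrically coupled Rulkov neurons have a basin boundary of dimension about 3.963 in four-dimensional state space, although one of the two competing behaviors is only a transient. We prove that the same model reaches the largest possible dimension with two true attractors. At the standard slow rate $\eta=0.001$, on an open set of parameters containing explicit values, synchronized chaos coexists with a stable 2-cycle. The boundary between their basins has positive volume, so its dimension is exactly 4 and its uncertainty exponent is exactly 0. For small $\eta$, the result extends to every connected bipartite network, including all even rings, and the exponent obtained by sampling perturbed states also tends to 0. No simulations are used.

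## 1 Introduction

When a system has two possible fates, we expect a better measurement of its initial state to give a better forecast. A fractal basin boundary makes this improvement slow. A riddled basin is more extreme: it has positive volume, yet states with a different fate lie arbitrarily close to its points [1].

Le and Gandhi [2] explored this kind of unpredictability in Rulkov's piecewise neuron map [3]. For two coupled neurons, they estimated an uncertainty exponent of 0.037 between regular spiking and a chaotic transient, and they set riddled basins aside as irrelevant to their analysis. Le [4] developed this example and concluded that it is only quasimultistable. Le et al. [5] then estimated exponents between 0.03 and 0.45 in five neuron systems. They argued that their slow-fast examples cannot reach 0 because the slow variables are not infinitely slow.

These findings are numerical. Proofs of chaos exist for the other, smooth Rulkov map [6] and a cross-coupling of it [7], but they do not measure basin boundaries. Riddling has been observed in coupled piecewise linear maps [8, 9] and in continuous-time Izhikevich networks [10]. We know of no proof of riddling, or even of a fractal basin boundary, for the model of [2]. Our aims are:

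1. to prove that a single neuron in this model has sustained chaos,
2. to prove that coupled neurons are truly multistable,
3. and to determine the dimension of their basin boundary exactly.

Section 2 gives definitions. Sections 3 and 4 treat isolated and coupled neurons, and Section 5 combines them to prove the main theorem. Section 6 discusses its scope. The longer estimates are in the appendix.

## 2 Background

The basin of a compact set $\mathcal A$ consists of the states whose orbits approach it. We call $\mathcal A$ a *Milnor attractor* if its basin has positive measure and no smaller closed set has the same basin up to measure zero [11].

Given a basin boundary $\Sigma$ and a bounded region $Q$, let $\varrho(\epsilon)$ be the fraction of $Q$ lying within $\epsilon$ of $\Sigma$. The *uncertainty exponent* [2, 12] is

$$\mathfrak u=\lim_{\epsilon\to0}\frac{\ln\varrho(\epsilon)}{\ln\epsilon}.$$

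The simulations in [2] approximate $\varrho$ by the fraction $\varrho_s(\epsilon)$ of states whose basin changes when some coordinate is shifted by $\pm\epsilon$. We call $\mathfrak u_s=\liminf_{\epsilon\to0}\ln\varrho_s(\epsilon)/\ln\epsilon$ the *sampled exponent*. The two exponents can differ for riddled basins, so we treat both.

Below, $c$ and $C$ are positive constants that may change from line to line. Unless stated otherwise, they may depend on the parameters.

## 3 Chaotic Dynamics of Rulkov Map 1

Rulkov map 1 is $x'=f(x,y)$, $y'=y-\eta(x-\sigma)$, where

$$f(x,y)=\begin{cases}\alpha/(1-x)+y,&x\le0,\\ \alpha+y,&0<x<\alpha+y,\\ -1,&x>0\text{ and }x\ge\alpha+y.\end{cases}$$

We call the second piece the *plateau* and the third the *reset*. Shilnikov and Rulkov [13] traced chaos in this map to canard orbits near the threshold of excitation $\sigma=1-\sqrt\alpha$. We work on that threshold, with

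$$r=1.46,\qquad \alpha=r^2=2.1316,\qquad \sigma=1-r=-0.46.$$

A *cycle* starts at $(-1,y)$ and ends, after the next reset, at $(-1,R(y))$. Let $q$ be its length and $N$ the first step with $x_N>0$. The sequence of pieces used, or *itinerary*, changes at two kinds of initial values $y$:

- At a *corner point*, some $x_n$ equals 0. Here $q$ does not change and $R$ is continuous.
- At a *threshold point*, $x_N=\alpha+y_N$. The neuron resets at once on one side and visits the plateau first on the other.

Let $S$ be the set of all these points and $S_0$ the set of threshold points.

**Lemma 1.** *For $0<\eta\le10^{-3}$, there is a compact interval $I$ that $R$ maps into a compact subset of its interior. In $I$, the set $S$ is finite and avoids the endpoints, and its defining equations have simple roots. On every branch, $R'\le-1.04$.*

The proof is in Appendices A.1–A.3.

## 4 Electrical Coupling of Rulkov Neurons

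Place $\zeta\ge2$ identical neurons on a connected bipartite graph. Neuron $i$ has $d_i$ neighbors and coupling strength $g_i$. The coupling of [2] is

$$x_i'=f(x_i,y_i+\mathfrak C_i),\qquad y_i'=y_i-\eta(x_i-\sigma-\mathfrak C_i),\qquad \mathfrak C_i=\frac{g_i}{d_i}\sum_{j\sim i}(x_j-x_i).$$

With $\alpha$ and $\sigma$ as above, we consider two cases.

- **(A)** $\zeta=2$, $\eta=10^{-3}$, and $g_1,g_2\in[0.870,0.871]$.
- **(B)** The graph is arbitrary, and $\eta$ and $\max_i|g_i-0.865|$ are sufficiently small, depending on the graph.

Write $\mathfrak C=-Lx$. Averages (denoted by bars) and norms use weights proportional to $d_i/g_i$, which make $L$ self-adjoint. Its kernel is spanned by $\mathbf 1$, and its other eigenvalues are positive. Reversing signs on one side of the graph makes $L$ a nonnegative irreducible matrix with row sums $2g_i$. By the Perron–Frobenius theorem, its largest eigenvalue $\mu$ is simple and lies in $[1.727,1.742]$. The corresponding eigenvector $\omega$ is positive on one side of the graph and negative on the other.

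### 4.1 Nearly Synchronous Cycles

We use coordinates $(\bar y,z)$, where $v=y-\bar y\mathbf 1$ and $z=(x+\mathbf 1,v)$. A cycle is *clean* if all neurons first reset at the same step. Let $T$ send the start of a clean cycle to its end.

Since the roots in Lemma 1 are simple, there is a $K_0$ with the following properties for $\bar y\in I$ and small $|z|$.

- If $\operatorname{dist}(\bar y,S)\ge K_0|z|$, every neuron follows the itinerary of $\bar y$. Then $T$ agrees with an analytic map defined near that closed branch in $\{z=0\}$.
- If $\operatorname{dist}(\bar y,S_0)\ge K_0|z|$, the cycle is clean, $T$ is locally Lipschitz with a uniform constant, and $T(\bar y,z)=(R(\bar y),0)+O(|z|)$.

A neuron with $x_i>0$ resets exactly when $\Theta_i=x_i-\alpha-y_i-\mathfrak C_i\ge0$.

**Lemma 2.** *There are constants $0<\theta_-<\theta<1$ and an open cone $\mathcal K$ around $\pm\omega$ such that the following hold for $x=-\mathbf 1$ and small $|v|$.*

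*(a) If $\operatorname{dist}(\bar y,S_0)\ge K_0|v|$, the cycle ends with $\theta_-|v|\le|v'|\le\theta|v|$, and $v\in\mathcal K$ implies $v'\in\mathcal K$.*

*(b) If $\bar y$ is near a threshold point and $v\in\mathcal K$, then at step $N$ we have $\Theta_i-\bar\Theta\ge c|v|$ on one side of the graph and $\Theta_i-\bar\Theta\le-c|v|$ on the other.*

*For $\zeta=2$, the cone contains every $v\ne0$. In case (B), $\theta_-\ge1-C\sqrt{\eta\ln(1/\eta)}$, with $C$ depending only on the graph.*

The proof is in Appendix A.4.

### 4.2 Antiphase Spiking

Part (a) says that clean cycles improve synchronization. Part (b) shows how it can still fail. If $|\bar\Theta|<c|v|$, one side of the graph resets while the other moves to the plateau. We call this event a *slip*.

**Lemma 3.** *There is an asymptotically stable 2-cycle $\mathcal C$ on which the two sides alternate between the voltages $-1$ and $1+2\sigma$ in antiphase. For small $|v|$, every slip lands in the interior of its basin.*

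The proof is in Appendix A.5.

## 5 Geometrical Analysis of Rulkov Neuron Systems

Let $Q_\delta\subset\mathbb R^{2\zeta}$ be the open set where $\bar y\in\operatorname{int}I$ and $|z|<\delta$. If $\zeta>2$, we also restrict $z$ to a fixed, sufficiently narrow open cone around $(0,\omega)$.

**Theorem.** *In cases (A) and (B), the following hold for all sufficiently small $\delta$.*

1. *The stable 2-cycle $\mathcal C$ coexists with a Milnor attractor $\mathcal A$ of synchronized states.*
2. *The basin of $\mathcal A$ contains a set $\Gamma$ filling a fraction at least $1-C\delta$ of $Q_\delta$. Every orbit from $\Gamma$ has a positive Lyapunov exponent.*
3. *Every neighborhood of every point of $\Gamma$ contains an open set attracted to $\mathcal C$.*
4. *For the common boundary of the two basins in $Q_\delta$, we have $\varrho(\epsilon)\ge1-C\delta$ for all $\epsilon>0$. Hence $\mathfrak u=0$, and the boundary has Hausdorff and box-counting dimension $2\zeta$.*
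5. *In case (B), $\mathfrak u_s\le C\sqrt{\eta\ln(1/\eta)}$, with $C$ depending only on the graph.*

*In case (A), statements 1–4 persist under small changes of $\alpha,\sigma,\eta,g_1,g_2$.*

We deduce the theorem from the three lemmas. Their conclusions rest on finitely many simple roots and on strict inequalities over closed branches, which gives the persistence.

### 5.1 Attractor Analysis

Fix $z$ and consider the line $I\times\{z\}$. Write $(\bar y_n,z_n)$ for the state after $n$ cycles, and put $\delta_n=C_0|z|\theta^n$. For a suitable $C_0$, Lemma 2(a) gives $|z_n|\le\delta_n$ as long as it applies.

A point *passes test $n$* if $\operatorname{dist}(\bar y_n,S)>K\delta_n$, where $K\ge2K_0$ is a large constant. We show that most points pass every test, using the variation estimate of Lasota and Yorke [14] along curves.

After the first cycle, $x=-\mathbf 1$. On each branch, the derivative of $T$ in $(\bar y,v)$ is then $\operatorname{diag}(R',M)+O(|v|)$, where $\|M\|\le\theta$. Therefore $T$ takes a graph over $\bar y$ of slope $O(\delta)$ to another such graph, and it expands $\bar y$ by at least 1.03. A bound $k_2$ on the graph's second derivative becomes at most $\theta k_2+C$, so second derivatives stay bounded.

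The points passing tests $0,\dots,n-1$ thus form finitely many intervals, each mapped by $T^n$ onto a graph with uniformly bounded distortion. Push length measure forward to each graph, and let $\varphi$ be its density in $\bar y$, extended by zero. Let $V_n$ be the sum of the variations of these densities.

Choose $k$ with $1.03^k>6$. If $K$ is large, a point passing the next $k$ tests has the same $k$ itineraries as $\bar y_n$ has under $R$, because the two orbits differ by $O(\delta_n)$. So on each graph, every branch $J$ of $R^k$ contains at most one surviving interval $J'$, and

$$\operatorname{Var}(\varphi1_{J'})\le3\operatorname{Var}_J\varphi+\frac2{|J|}\int_J\varphi.$$

Pushing forward by $T^k$ multiplies this variation by at most $1.03^{-k}$ and adds at most $C\int_J\varphi$. There are finitely many $J$, so

$$V_{n+k}\le\tfrac12V_n+C.$$

It follows that $V_n$ is bounded. The total density is at most $V_n$, so test $n$ removes measure $O(\delta_n)$. All tests together remove $O(|z|)$.

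Let $\Gamma$ be the set of points passing every test. Fubini's theorem gives the fraction $1-C\delta$. Orbits from $\Gamma$ synchronize. They also have a positive Lyapunov exponent, since cycles have bounded length and each expands $\bar y$ by at least 1.03.

Following [11], let $\mathcal A$ be the smallest closed set containing the limit set of almost every point of $\Gamma$. It exists because the topology has a countable base. Any smaller closed set loses a subset of $\Gamma$ of positive measure, so $\mathcal A$ is a Milnor attractor. After removing a null set from $\Gamma$, statements 1 and 2 follow.

### 5.2 Basin Analysis

We may assume that the first cycle of each $X\in\Gamma$ ends with $v\in\mathcal K$. For $\zeta>2$, this follows from the definition of $Q_\delta$, since $\omega$ is an eigenvector of $M$. For $\zeta=2$, it fails only on the zero sets of finitely many nonzero analytic functions, which we remove.

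Take an arbitrarily short segment through $X$ in the $\bar y$ direction, so short that its first image has $v\in\mathcal K$ throughout. Let $\ell_n$ be the length of the $\bar y$-projection of its $n$th image. While $\ell_n\le K\delta_n/2$, the image stays at least $K_0\delta_n$ away from $S$, and $\ell_n$ grows geometrically. So eventually $\ell_n>K\delta_n/2$.

Surround each threshold point by a strip of half-width $K_0\delta_n$. If the curve crosses no strip completely, trim $2K_0\delta_n$ from each end of its projection and keep a subcurve spanning the rest. This subcurve avoids the strips. On its projection, $R$ is continuous with slope at most $-1.04$, so for large $K$,

$$\ell_{n+1}\ge1.04(\ell_n-4K_0\delta_n)-C\delta_n\ge1.02\,\ell_n.\tag{1}$$

Since $I$ is bounded, some image crosses a whole strip. Along this crossing, $\bar\Theta$ at step $N$ is continuous and changes sign. Where it vanishes, Lemma 2(b) gives a slip.

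Every reset test up to this slip holds or fails strictly, so all nearby initial states in $\mathbb R^{2\zeta}$ slip too. By Lemma 3, they are attracted to $\mathcal C$. This proves statement 3.

### 5.3 Basin Boundary Analysis

By statement 3, $\Gamma$ lies in the boundary of both basins, which gives statement 4.

For statement 5, let $B$ be the indicator of the basin of $\mathcal C$. Suppose that $0<u<\mathfrak u_s$. Shifting $\bar y$ at fixed $z$ is a composition of $\zeta$ coordinate shifts. Therefore

$$\iint\frac{|B(s,z)-B(t,z)|}{|s-t|^{1+u}}\,ds\,dt<\infty\tag{2}$$

on compact subintervals of $\operatorname{int}I$, for almost every admissible $z$. Fix such a $z$ with direction close to $(0,\omega)$.

Graphs of generation $n$ that are shorter than $\ell$ carry measure at most $\ell V_n$. So for a small fixed $\ell$, the longer graphs carry most of the measure, and we may discard those originating near the ends of $I$.

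Consider one such long graph, with $n$ large. By Section 5.1, at least half of it passes all later tests and has $B=0$. By (1), it also crosses a strip within a bounded number of cycles. There $|v|\ge c\theta_-^n$, and $\bar\Theta$ is a uniformly Lipschitz function of position on the graph. Hence a length at least $c\theta_-^n$ slips and has $B=1$.

The graph comes from an initial interval $J$ with $|J|\le1.03^{-n}|I|$. By bounded distortion, $J\times J$ contributes to (2) at least

$$c\,\theta_-^n|J|^{1-u}\ge c\,(1.03^u\theta_-)^n|J|.$$

Summing over the long graphs and letting $n\to\infty$ gives $1.03^u\theta_-\le1$. The bound on $\theta_-$ in Lemma 2 completes the proof. ∎

## 6 Discussion and Conclusion

### 6.1 Summary of Results

We proved that the model of [2] attains the extreme values $\mathfrak u=0$ and dimension 4, with two true attractors. Since this happens at $\eta=0.001$, a finite separation of time scales does not prevent riddling, contrary to the explanation offered in [5]. For small $\eta$, the ring of 30 neurons has a basin boundary of dimension 60.

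The usual route to riddling passes through transversally unstable periodic orbits [9]. Here, every synchronous cycle contracts transversally, and the holes in the basin come from neurons resetting one step apart.

### 6.2 Limitations and Future Research

Our values of $\alpha$, $\sigma$ and $g_i$ differ from those of the simulated pair in [2], and our neurons are individually chaotic. We do not determine the exponent of that particular pair. We prove riddling on $\Gamma$, not at every point of the basin. In case (B), the permitted range of $\eta$ is not explicit, so statement 5 gives no numerical bound at $\eta=0.001$. Weak coupling and odd rings remain open.

## Appendix A: Derivations and Proofs

### A.1 A Lower Bound on the Speed

Put $Z=(x-\sigma)/r$, $E=(y-1+2r)/r$, $w=1-Z$, and $\phi(Z)=Z^2/(1-Z)$. A cycle starts at $Z_0=1-2/r=-0.3698\ldots$. While $Z_n\le Z_c=1-1/r=0.3150\ldots$, we have

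$$Z_{n+1}=Z_n/w_n+E_n,\qquad E_{n+1}=E_n-\eta Z_n.$$

If $Z_N\ge0.46+E_N$, then $q=N+1$. Otherwise $Z_{N+1}=0.46+E_N>0.46+E_{N+1}$, and $q=N+2$.

We take $I$ to be the range

$$-e\le E_0\le-0.4\eta,\qquad e=\eta\left(0.7+0.75\ln\tfrac1\eta\right)<0.006.$$

Define

$$D_n=\phi(Z_n)+E_n,\qquad P_n=D_n-\frac\eta2,\qquad a_n=\frac1{w_nw_{n+1}},\qquad b_n=\frac1{w_n^2}.$$

For $n<N$, we have $D_n=Z_{n+1}-Z_n$ and

$$D_{n+1}=a_nD_n-\eta Z_n,\qquad P_{n+1}=a_nP_n+\tfrac\eta2(a_n-1-2Z_n).\tag{3}$$

We claim that

$$P_n\ge0.3\eta^{3/2}\ge9\eta^2.\tag{4}$$

This holds for $n=0$. If it holds at $n$, then $a_n\ge b_n+D_n/w_n^3\ge1+2Z_n$. For $Z_n\ge0$, this gives $P_{n+1}\ge P_n$. For $-0.37<Z_n<0$,

$$a_n-1-2Z_n\ge1.9Z_n^2+0.19\eta\ge1.2|Z_n|\sqrt\eta,$$

and (3) again gives (4).

The induction needs $w_{n+1}>0$. This is automatic while $Z_{n+1}<0$, which suffices to prove (8) below, and (8) supplies it for the later steps.

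Thus $Z_n$ increases. Let $m$ be the first index with $Z_m\ge0$. Then $E_n$ rises until $n=m$ and falls afterward. Using $E_n\ge-0.006$, we find

$$Z_1\ge-0.276,\quad Z_2\ge-0.2224,\quad Z_3\ge-0.188,\quad Z_4\ge-0.165,\quad Z_5\ge-0.148.\tag{5}$$

### A.2 The Invariant Interval

Let $j$ be the first index with $E_j\ge0$. Then $2\le j\le m-1$, $E_j\le0.276\eta$, and $|Z_j|\le0.223$. Set

$$p_j=1,\qquad p_{n+1}=w_np_n,\qquad s_n=p_{n+1}-p_n=-Z_np_n.$$

The recursion becomes $s_n-s_{n+1}=E_np_{n+1}$. Define

$$H_n=p_np_{n+1}P_n=s_n^2+(E_n-\tfrac\eta2)p_np_{n+1}.$$

Then $H_j\le0.0498$, and (3) gives

$$H_{n+1}-H_n=\tfrac\eta2\left[4w_ns_n^2+(1+2Z_n)p_{n+1}(s_n-s_{n+1})\right].\tag{6}$$

While $E$ remains nonnegative, $s_n$ decreases and $\phi(Z_n)\le D_n$. For $Z\ge-0.223$, we have $\ln w\le-Z\le\ln w+0.55\phi(Z)$. Summing from $j$ to $n-1$ yields

$$\ln p_n\le E_n/\eta\le0.399+0.55Z_n+\ln p_n.\tag{7}$$

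**The maximum of $E$.** Write $p=p_{m-1}$. Sum (6) up to $m-2$, using $0\le s_n\le0.223$, $w_n\le1.223$, and $\sum s_n\le p$. This gives

$$(E_{m-1}-\tfrac\eta2)p^2\le0.0498+0.67\eta p.$$

If $\eta p>0.0064$, the left side exceeds $8.64\eta p$ by (7), which is impossible. So $\eta p\le0.0064$.

Let $\lambda=(10^{-3}/\eta)^{1/3}$. Using (7) when $p\le5.7\lambda$ and the last display otherwise, we get $E_{m-1}\le2.151\eta\lambda$. Since $Z_m\ge0$, also $|Z_{m-1}|\le1.003E_{m-1}$. Therefore

$$E_n\le\hat E:=0.216\eta^{2/3}\quad\text{for all }n,\qquad \eta p_m\le0.0065.\tag{8}$$

In particular, every $Z_n$ is less than 0.463.

**The upper end of $I$.** If $E_N<0$, the last step of the cycle gives $E_q<-0.45\eta$. Otherwise, let $t=Z_Np_N$. Sum (6) up to $N-1$, treating positive and negative $s_n$ separately:

$$0.99t^2\le H_N\le0.0498+\tfrac12\eta p_m(1.46+5.64t).$$

By (8), this forces $t<0.25$. Then (7) gives

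$$E_{N+1}/\eta\le0.399-0.45Z_N+\ln(0.25/Z_N).$$

For an immediate reset, $Z_N\ge0.46$, and the right side is below $-0.41$. Otherwise it is below $0.03$, and the plateau step subtracts at least $0.46$. In all cases $E_q<-0.41\eta$.

**The lower end of $I$.** For $n\ge m$, we have $P_{n+1}\ge\exp(2Z_n)P_n$. Since $P_N<0.41$, (4) gives

$$\sum_{n=m}^{N-1}Z_n\le0.157+0.75\ln\tfrac1\eta.$$

The remaining one or two values of $Z_n$ total at most 0.926. Also $E_m\ge\eta/2-\phi(Z_m)\ge0.49\eta$. Hence $E_q>-e+0.1\eta$.

### A.3 Expansion of the Return Map

Let $\xi_n=\partial Z_n/\partial E_0$ and $\nu_n=\partial E_n/\partial E_0$. Then

$$\xi_{n+1}=b_n\xi_n+\nu_n\quad(n<N),\qquad \nu_{n+1}=\nu_n-\eta\xi_n,\qquad(\xi_0,\nu_0)=(0,1).$$

We compare $\xi_n$ with a corrected speed $h_n$. Define

$$h_n=w_nD_n+\frac\eta6,\qquad U_n=Z_nw_{n+1}+\frac{b_n-1}6,\qquad \tau_n=\frac{\xi_n}{h_n},\qquad \kappa_n=\nu_n+\eta\tau_nU_n.$$

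By (3), $h_{n+1}=b_nh_n-\eta U_n$. Substitution gives

$$\tau_{n+1}=\tau_n+\frac{\kappa_n}{h_{n+1}},\qquad \kappa_{n+1}=\left(1+\frac{\eta U_{n+1}}{h_{n+1}}\right)\kappa_n+\eta\tau_n(U_{n+1}-U_n-h_n).\tag{9}$$

**Positivity.** Fix $n\le N-2$, use primes for the index $n+1$, and put $t=Z/w$. Then

$$6(U'-U-h)=DF+6\eta ZZ'-6D^2-\eta,$$

where

$$F=a^2(w+w')-6aZ'=2+2t^3-(1+t)(3-2t-t')aD\ge2+2t^3-3aD.$$

We have $t\ge-0.27$, $a\le r^2$, and $t^3+6ZZ'\ge-2D^2$. For $Z<0$, the last inequality follows from $t^3\ge-0.37Z^2$ by completing the square. Therefore

$$6(U'-U-h)\ge1.96(D-\tfrac\eta2)-12.4D^2.$$

This concave function of $D$ is positive at both ends of $[\eta/2+9\eta^2,\,0.15]$, an interval containing $D$.

The factor multiplying $\kappa_n$ in (9) is also positive, because $U\ge0$ for $Z\ge0$, while $U>-0.5$ and $h\ge2\eta/3$ for $-0.276\le Z<0$. By induction, $\kappa_n>0$ and $\tau_n$ increases. In particular, $\xi_n>0$ for $n\ge1$ and $\nu_n\le1$. For $n\ge m$, we have $\kappa_n\ge\nu_m^+:=\max(\nu_m,0)$.

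**The steps before $m$.** Here $\xi_n\le n$ and $h_n\le\frac43w_nD_n$. Using the first bound for $n\le3$ and the second afterward, (5) and (8) give

$$1-\nu_m=\eta\sum_{n<m}\xi_n\le0.006+0.261\eta\tau_m.\tag{10}$$

**The steps after $m$.** Let $W(Z)=Z+Z^2/2$ and $W_c=W(Z_c)=0.3647\ldots$. For $m\le n<N$,

$$h_{n+1}-W(Z_{n+1})+W(Z_n)=\tfrac12\left(\phi(Z_n)^2-E_n^2\right)+\eta\left(\tfrac16-Z_nw_{n+1}\right)\ge0.$$

To check the sign, note that $E_n^2/2\le0.018\eta$. If $Z_n\le0.14$, the last term covers this. Otherwise $\phi(Z_n)^2/2\ge0.19\eta$ and $Z_nw_{n+1}\le1/4$.

Summing this inequality and using (9), we obtain

$$\eta\sum_{n=m+1}^N\xi_n\ge0.362\eta\tau_m+\Lambda\nu_m^+,\qquad \Lambda=\eta\sum_{k=m+1}^{N-1}\frac{W_c-W(Z_k)}{h_k}.\tag{11}$$

Let $\gamma^2=0.225\eta^{2/3}$, which exceeds $\hat E+\eta/12$. Since $w_kD_k\le Z_k^2+\hat E$, we have $1/h_k\ge w_kD_k/(Z_k^2+\gamma^2)^2$. The sum defining $\Lambda$ therefore dominates a left Riemann sum of the decreasing function $(W_c-W(Z))(1-Z)/(Z^2+\gamma^2)^2$.

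Its numerator is at least $W_c-(1+W_c)Z$, which is negative for $Z\ge Z_c$. Since $Z_{m+1}\le2.01\hat E$,

$$\begin{aligned}\Lambda&\ge\eta\int_{Z_{m+1}}^\infty\frac{W_c-(1+W_c)Z}{(Z^2+\gamma^2)^2}\,dZ\\&\ge\eta\left[\frac{\pi W_c}{4\gamma^3}-\frac{1+W_c}{2\gamma^2}-\frac{2.01W_c\hat E}{\gamma^4}\right]\ge2.683-0.304-0.313>2.06.\end{aligned}$$

Combining (10) and (11) with $\nu_m\le1$ gives

$$\nu_{N+1}\le\nu_m-1.38(0.994-\nu_m)-2.06\nu_m^+\le-1.05.$$

For an immediate reset, $R'=\nu_{N+1}$. After a plateau, $R'=\nu_{N+1}-\eta\nu_N\le(1-\eta)\nu_{N+1}$. In both cases $R'<-1.04$.

Finally, $N$ is bounded by (4), so $S$ is defined by finitely many rational equations. Their roots are simple, because $\xi_n>0$ and $\xi_N-\nu_N=(b_{N-1}+\eta)\xi_{N-1}>0$. We shrink $I$ slightly if an endpoint lies in $S$. This proves Lemma 1. ∎

### A.4 Transversal Dynamics

Let $\Pi$ subtract the weighted average, and put $\chi=\Pi x$. Before the reset, the equations are exactly

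$$\chi_{n+1}=(\Pi A_n-L)\chi_n+v_n,\qquad v_{n+1}=v_n-\eta(1+L)\chi_n,\qquad\chi_0=0.\tag{12}$$

Here $A_n$ is diagonal. Its entries are divided differences of $\alpha/(1-\min(x,0))$ between $x_i$ and $\bar x$, so they lie in $[0,\alpha]$. For $n\le q-3$, they tend uniformly to $b_n$ as $v_0\to0$.

**The scalar recursion.** For $\zeta=2$, (12) is scalar, with $L=\mu$. The same recursion governs the $\omega$-component of the linearization on any graph. Take $v_0>0$, let $c_n$ be the coefficient of $\chi_n$ in the first equation, and put $\psi_n=\chi_n/v_n$. Then

$$\psi_{n+1}=\frac{1+c_n\psi_n}{1-\eta(1+\mu)\psi_n},\qquad\psi_1=1.$$

By (5) and (8),

$$c_n\in\begin{cases}[-1.13,\,0],&1\le n\le4,\\ [-0.985,\,0.405],&5\le n\le q-3,\\ [-1.742,\,0.405],&n=q-2.\end{cases}$$

For $1\le n\le q-3$, we use the inductive bound

$$|\psi_{n+1}-\tfrac12|\le\tfrac12|1+c_n|+|c_n|\,|\psi_n-\tfrac12|+0.01,$$

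where 0.01 covers the denominator. It gives $|\psi_5-\frac12|<1.2$ and then preserves $|\psi_n-\frac12|\le1.2$ up to $n=q-2$. Also $|\psi_{q-1}|<4$. Hence every $v_n$ is positive and $v_q\ge0.98^qv_0$.

Now group $\sum_{n<q}\chi_n$ in pairs, starting from the end:

$$\chi_n+\chi_{n+1}=v_n\left[1+(1+c_n)\psi_n\right].$$

Every pair before the last is positive, so $v_{q-2}\le v_0$. The first pair is at least $0.87v_0$, and the last is at least $-0.27v_{q-2}$. The sum is thus at least $0.6v_0$, and $v_q\le(1-\eta)v_0$.

At a threshold point, $b_{N-1}=(r-\eta Z_{N-1})^2>2.13$. So $c_{N-1}\in[0,0.405]$ and $\psi_N>0.7$. Consequently,

$$\Pi\Theta=(1+\mu)\chi_N-v_N>0.9v_N.\tag{13}$$

This proves Lemma 2 in case (A).

**General graphs.** In this paragraph, constants are independent of $\eta$. For $|Z_n|\ge2\sqrt e$, we have $D_n\ge0.4Z_n^2$, and always $\eta/2\le D_n\le\phi(Z_n)+\hat E$. Therefore, as $\eta\to0$, we have $q\to\infty$ and $\eta q=O(\sqrt e)$. Moreover, only boundedly many $Z_n$ lie outside any fixed neighborhood of 0.

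The nonzero eigenvalues of $L$ lie in a compact subset of $(0,2)$. So on the range of $\Pi$, the operator $\Pi A_n-L$ is a uniform contraction at all but boundedly many steps. By (12), $|\chi_n|\le C|v_0|$ and $|v_n-v_0|\le C\eta q|v_0|$. Summing the first equation of (12) gives $L\sum\chi_n=qv_0+o(q)|v_0|$. Hence

$$v_q=v_0-\eta q\left[(1+L^{-1})v_0+o(1)|v_0|\right].\tag{14}$$

This gives the bounds in (a), including the estimate of $\theta_-$.

To first order in $v_0$, the map $v_0\mapsto\Pi\Theta$ is diagonal in an eigenbasis of $L$. Its entries are bounded, and its $\omega$-entry is at least $1/2$ by (13). So (b) holds on a sufficiently narrow fixed cone $\mathcal K$ around $\pm\omega$. Finally, $\omega$ belongs to the simple smallest eigenvalue of $1+L^{-1}$, so (14) preserves $\mathcal K$ when $\eta$ is small. ∎

### A.5 The Basin of the 2-Cycle

Put $x^*=1+2\sigma=0.08$ and $y_i^*=x^*-\alpha/2-g_i(1+x^*)$. Suppose that one side of the graph is *resting* at $-1$ and the other is *active*, with voltages $x^*+\beta_j$. Let $u_i=y_i-y_i^*$, evaluated now for a resting neuron and one step later for an active one.

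If the active neurons reset, the sides exchange roles. Each resting neuron updates by

$$\beta_i'=u_i+g_i\langle\beta\rangle_i,\qquad u_i'=(1-\eta)u_i-\eta g_i\beta_i',\tag{15}$$

where $\langle\beta\rangle_i$ is the ordinary average over its neighbors. The other $u_j$ do not change. The resets do occur whenever $\beta_j>-0.08$ and $|u_j|\le0.01$, since the active voltages are then positive and their thresholds negative.

Squaring the equations in (15) gives

$$\frac{u_i'^2-u_i^2}{\eta g_i}+(1-2\eta)\beta_i'^2\le g_i^2\langle\beta\rangle_i^2-2u_i^2.$$

By the Cauchy–Schwarz inequality, $\sum d_i\langle\beta\rangle_i^2\le\sum d_j\beta_j^2$. Therefore the energy

$$\mathcal E=\sum_i\frac{d_iu_i^2}{g_i}+\eta(1-2\eta)\sum_{j\text{ active}}d_j\beta_j^2$$

drops at each step by at least $0.2\eta\left(\sum_{\text{active}}d_j\beta_j^2+\sum_{\text{resting}}d_iu_i^2\right)$. The linear system (15) is thus asymptotically stable, and its zero solution is $\mathcal C$. Every state near $\mathcal C$ takes the form above after one step, so $\mathcal C$ is asymptotically stable in the full state space.

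Just after a slip, up to errors that vanish with $v$,

$$\beta_j=0.1316+1.46E_N\in(0.12,\,0.135).$$

The resting neurons have $u_i=1.08(g_i-0.865)+1.46E_{N+1}$, where $-e\le E_{N+1}\le-0.4\eta$. For the active neurons, this expression is reduced by less than $1.8\eta$.

In case (A), both $|u_i|$ start below 0.006. The energy then keeps them below 0.0094, and (15) keeps $\beta_j\ge-0.0094/(1-0.871)>-0.08$. In case (B), the initial energy tends to 0 with $\eta$ and $\max_i|g_i-0.865|$, so the same bounds hold.

Thus (15) remains valid forever, and the orbit converges to $\mathcal C$. The inequalities are strict, so they hold for nearby states too. This proves Lemma 3. ∎
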